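\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ue}{{\underline e}}
\newcommand{\he}{{\overline e}}
\newcommand{\indic}{\mathbf 1}
\DeclareMathOperator{\dive}{div}

\title[Transience in Dirichlet environment]{A short proof of transience in
Dirichlet environment in dimension $d\ge 3$, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk in random environment, Dirichlet distribution,
reinforced random walks, Green function, flows of finite energy}
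\subjclass[2020]{primary 60K37, secondary 60K35, 05C21}

\begin{document}

\maketitle

{\bf Abstract:} Sabot proved that random walks in Dirichlet environment on
$\Z^d$, $d\ge 3$, are transient for all weights, and he determined which
moments of the Green function are finite. We give a short proof of the whole
theorem by comparing the annealed probability of a long cycle with that of the
reversed cycle. The argument takes place on $\Z^d$ itself. It uses no finite
approximation, no time reversed environment and no Max-Flow Min-Cut theorem.
We also recover Sabot's results on transient symmetric graphs, under weaker
assumptions.

\section{Introduction}

Kalikow (\cite{Kalikow}) asked whether every random walk in an i.i.d.\ elliptic
environment on $\Z^d$, $d\ge 3$, is transient. Sabot (\cite{Sabot}) answered the
question for random walks in Dirichlet environment (RWDE), whose annealed law is
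that of a directed edge reinforced random walk (cf \cite{ES}). He also found the
critical integrability exponent of the Green function. The purpose of this paper
is to give a simpler proof of these results.

The proof in \cite{Sabot} rests on the following property: on a finite graph
whose weights have null divergence, the time reversal of a Dirichlet environment
is again a Dirichlet environment. After the graph has been truncated and
completed by auxiliary vertices and edges, this yields a stochastic bound on the
Green function when the divergence is non-negative everywhere and positive at
the origin. Such a divergence is created by adding a flow of finite energy to
the weights. The critical exponent then requires an $L_2$ version of the
Max-Flow Min-Cut theorem and a further change of the weights at the origin.
Sabot and Tournier (\cite{ST1}) later derived the time reversal property from
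the fact that, when the divergence is null, a cycle and its reversal have the
same annealed probability. Their survey \cite{ST2} shortens this derivation and
revisits transience in its section 7.2. It is the simplest earlier account that
we know. The same strategy is applied to hypergeometric environments in
\cite{OS}. The identity on cycles has also been used directly, to compute
annealed exit probabilities on finite graphs (\cite{ST1,Tournier2}).

Our starting point is that this identity is useful when it \emph{fails}. If the
divergence is non-negative, a cycle is at most as likely as its reversal. More
precisely, a vertex of divergence $\gamma$ which is visited $n$ times
contributes a factor of order $n^{-\gamma}$ to the ratio of the two
probabilities. Summing over the cycles which make a given number of returns
bounds the tail of the number of returns, directly on the infinite graph.
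Moreover, the contributions of different vertices multiply. A cycle which often
visits the origin also often visits one of its neighbors, so we may put
divergence on both vertices. This gives the optimal exponent.

Let us state the result on $\Z^d$. Denote by $e_1,\ldots,e_{2d}$ the unit
vectors, with $e_{i+d}=-e_i$ for $i\le d$, and fix positive weights
$\alpha_1,\ldots,\alpha_{2d}$. Under $\PP^{(\alpha)}$ the vectors
$(p(x,x+e_i))_{i\le 2d}$, $x\in\Z^d$, are independent, and each has the
Dirichlet law, whose density on the simplex is proportional to
$\prod_i u_i^{\alpha_i-1}$. The Green function $G(x,x)$ is the expected number of
visits to $x$, time $0$ included, of the Markov chain started at $x$ with
transition probabilities $p$.

\begin{theorem}[Sabot, \cite{Sabot}]\label{Zd}
Let $d\ge 3$ and
$$
\kappa=2\sum_{j=1}^{2d}\alpha_j-\max_{1\le i\le d}(\alpha_i+\alpha_{i+d}).
$$
Then $\E^{(\alpha)}(G(0,0)^s)<\infty$ if and only if $s<\kappa$. Consequently
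the walk is transient in almost every environment.
\end{theorem}

\begin{remark}
Two ideas are borrowed. The reversal of cycles comes from lemma 1 of \cite{ST1}.
The perturbation of the weights by a flow of finite energy, controlled by
H\"older's inequality, comes from \cite{Sabot}, as does the use of cuts on
general graphs. No result of these papers is assumed.
\end{remark}

\begin{remark}
Apart from the gamma representation and the moments of the Dirichlet law, the
proof of theorem \ref{Zd} uses one outside fact: $\Z^d$ carries a unit flow of
finite energy when $d\ge 3$. The flows that reach the exponent $\kappa$ are
obtained from this one by the explicit formula (\ref{average}).
\end{remark}

The paper is organized as follows. Section 2 fixes the notation and section 3
states the results on symmetric graphs. The key inequality is proved in section
4 and turned into a criterion for integrability in section 5. Section 6 contains
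the proof of transience and of theorem \ref{Zd}. Sections 7 and 8 deal with the
critical exponent on general graphs, and are not needed for $\Z^d$.

\section{Dirichlet environments and cycles on directed graphs}

Let $\cG=(V,E)$, with $E\subset V\times V$, be a countable directed graph, loops
being allowed, and let $x_0$ be a vertex. We write $e=(\ue,\he)$. We always
assume that each vertex has finitely many incoming and outgoing edges, and at
least one of each kind. For a function $\theta$ on $E$ we set
$$
\theta_x=\sum_{\ue=x}\theta_e,\qquad
\dive(\theta)(x)=\sum_{\ue=x}\theta_e-\sum_{\he=x}\theta_e .
$$
The value of a function on a set means the sum of its values on the elements.
For $K\subset V$ we put $\partial K=\{e\in E:\ \ue\in K,\ \he\notin K\}$.

A \emph{flow} from a finite set $A\subset V$ is a function $\theta\ge 0$ on $E$
whose divergence is non-negative on $A$ and null elsewhere. Its \emph{strength}
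is $\dive(\theta)(A)$, and its \emph{energy} is
$\|\theta\|^2=\sum_e\theta_e^2$. Summing the divergence over a finite set
$K\supset A$ gives
\begin{equation}\label{cut}
\theta(\partial K)\ge \dive(\theta)(A).
\end{equation}

Given positive weights $(\alpha_e)_{e\in E}$, let $(w_e)$ be independent gamma
variables under $\PP^{(\alpha)}$, with densities
$w^{\alpha_e-1}\exp(-w)/\Gamma(\alpha_e)$. The Dirichlet environment is
$p_e=w_e/w_{\ue}$. On $\Z^d$, with $\alpha_{(x,x+e_i)}=\alpha_i$, this is the
model of the introduction. We write $G$ for $G(x_0,x_0)\in[1,\infty]$. In the
environment $p$, the walk started at $x_0$ returns there with probability
$1-1/G$. Since $G\ge1$, only the moments of order $s>0$ are in question.

For a finite directed path $\sigma$, let $N_e$ be the number of times it crosses
$e$, so that $N_x$ is the number of times it leaves $x$. By the formula for the
moments of the Dirichlet law, the annealed probability of $\sigma$ is
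\begin{equation}\label{urn}
Q^{(\alpha)}(\sigma):=\E^{(\alpha)}\Big(\prod_e p_e^{N_e}\Big)
=\frac{\prod_{e}\alpha_e(\alpha_e+1)\cdots(\alpha_e+N_e-1)}
{\prod_{x}\alpha_x(\alpha_x+1)\cdots(\alpha_x+N_x-1)} .
\end{equation}
By a \emph{cycle} we mean any directed path from $x_0$ to $x_0$. Let $\Sigma_m$
be the set of cycles with $N_{x_0}=m$. These are the possible trajectories of
the walk up to its $m$-th return, hence
\begin{equation}\label{returns}
Q^{(\alpha)}(\Sigma_m)=\E^{(\alpha)}\big((1-1/G)^m\big)\le 1 .
\end{equation}
Finally, for a finite set $A\subset V$ we put
$$
\Sigma_m(A,n)=\{\sigma\in\Sigma_m:\ N_x\ge n\hbox{ for all }x\in A\}.
$$

\section{The results on transient symmetric graphs}

The graph is \emph{symmetric} if $(y,x)\in E$ whenever $(x,y)\in E$. In this
case we call \emph{trap} a finite connected set of vertices which contains both
ends of some edge $(x_0,y)$. Thus the traps are the finite connected sets
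containing $x_0$, except that $\{x_0\}$ is excluded when there is no loop at
$x_0$. We consider the following conditions.

\smallskip
(H1) $\inf_{e\in E}\alpha_e>0$.

(H2) $\dive(\alpha)(x)\ge 0$ for every vertex $x$.

(H3) $\cG$ has one end: if $\partial K$ is finite, then $K$ or $V\setminus K$ is
finite.

\begin{theorem}\label{general}
Let $\cG$ be a connected symmetric graph on which the simple random walk is
transient, and let the weights satisfy (H1) and (H2).

\noindent (i) There is $\kappa_0>0$ such that $\E^{(\alpha)}(G^s)<\infty$ for
$s<\kappa_0$. Consequently the RWDE is transient in almost every environment.

\noindent (ii) If (H3) holds, then the minimum
$$
\kappa=\min\{\alpha(\partial K):\ K\hbox{ is a trap}\}
$$
exists, and $\E^{(\alpha)}(G^s)<\infty$ if and only if $s<\kappa$.
\end{theorem}

\begin{remark}
This contains theorem 2 of \cite{Sabot}. There the degrees and the weights are
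also bounded above, and (ii) is proved when the annuli
$B(\eta_{n+1})\setminus B(\eta_n)$ are connected for some strictly increasing
sequence of integers $(\eta_n)$. Here and below, $B(r)$ is the ball of radius
$r$ around $x_0$. That condition implies (H3). Indeed, if $\partial K$ is
finite, then for large $n$ the set $V\setminus B(\eta_n)$ meets no edge of
$\partial K$. It is connected, so it lies in $K$ or in $V\setminus K$.
\end{remark}

\begin{corollary}
Consider the Cayley graph of a group with respect to a finite symmetric set of
generators $g_1,\ldots,g_k$, and give each edge $(g,gg_i)$ a weight
$\alpha_i>0$. If the simple random walk is transient, then so is the RWDE,
almost surely.
\end{corollary}

\begin{proof}
The weights take finitely many values and have null divergence.
\end{proof}

\section{Reversal of cycles: the key lemma}

\begin{lemma}\label{key}
Let $(\beta_e)$ be positive weights with $\dive(\beta)\ge 0$, and let
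$A\subset V$ be finite. There is a constant $C$ such that for all $m,n\ge1$
$$
Q^{(\beta)}(\Sigma_m(A,n))\le C\,n^{-\dive(\beta)(A)} .
$$
\end{lemma}

\begin{proof}
Reverse all the edges of $\cG$, keeping their weights, and denote by
$\check Q^{(\beta)}$ the annealed probability of paths in the reversed graph. The
total weight leaving $x$ is now $\beta_x-\dive(\beta)(x)>0$. A cycle $\sigma$
enters each vertex as often as it leaves it, so the reversed cycle
$\check\sigma$ has the same numbers $N_x$. The numerator of (\ref{urn}) is also
the same for the two cycles. Therefore
\begin{equation}\label{ratio}
\frac{Q^{(\beta)}(\sigma)}{\check Q^{(\beta)}(\check\sigma)}
=\prod_{x\in V}\ \prod_{k=0}^{N_x-1}
\Big(1-\frac{\dive(\beta)(x)}{\beta_x+k}\Big).
\end{equation}
All the factors lie in $(0,1]$. For $\sigma\in\Sigma_m(A,n)$ we keep only those
with $x\in A$ and $k<n$. Since $1-u\le\exp(-u)$ and
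$\sum_{k<n}(\beta_x+k)^{-1}\ge\ln(n/\beta_x)$, we get
$$
Q^{(\beta)}(\sigma)\le \check Q^{(\beta)}(\check\sigma)
\prod_{x\in A}(\beta_x/n)^{\dive(\beta)(x)} .
$$
It remains to sum over $\sigma$, because
$\sum_{\sigma\in\Sigma_m}\check Q^{(\beta)}(\check\sigma)\le1$ by
(\ref{returns}) applied to the reversed graph.
\end{proof}

\begin{remark}
When $\dive(\beta)=0$ the right-hand side of (\ref{ratio}) equals $1$, which is
lemma 1 of \cite{ST1}.
\end{remark}

\section{A criterion for integrability}

We first bound the cost of a square summable change of the weights. This is a
version of the H\"older estimate of \cite{Sabot}, in the spirit of Kakutani's
theorem (\cite{Kakutani}).

\begin{lemma}\label{holder}
Let $\theta\ge0$ satisfy $\|\theta\|<\infty$ and
$c:=\inf_e(\alpha_e-\theta_e)>0$. For each $\gamma>0$ there is a constant $C$
such that for all $m\ge1$ and $S\subset\Sigma_m$
$$
Q^{(\alpha)}(S)\le C\,Q^{(\alpha+\gamma\theta)}(S)^{1/(1+\gamma)} .
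$$
\end{lemma}

\begin{proof}
Put $a=1/(1+\gamma)$, so that
$\alpha=a(\alpha+\gamma\theta)+(1-a)(\alpha-\theta)$. Fix $\sigma\in S$ and let
$F$ be the finite set of edges whose tail is visited by $\sigma$. For any
positive weights $\beta$,
$$
Q^{(\beta)}(\sigma)\prod_{e\in F}\Gamma(\beta_e)
=\int_{(0,\infty)^F}\prod_{e\in F}
\Big(\frac{w_e}{w_{\ue}}\Big)^{N_e}w_e^{\beta_e-1}\exp(-w_e)\,dw_e .
$$
By H\"older's inequality this is a log-convex function of $\beta$. Hence
\begin{equation}\label{convex}
Q^{(\alpha)}(\sigma)\le \exp\Big(\sum_{e\in F}\nu_e\Big)\,
Q^{(\alpha+\gamma\theta)}(\sigma)^{a}\,Q^{(\alpha-\theta)}(\sigma)^{1-a},
\end{equation}
where, with $f=\ln\Gamma$,
$$
\nu_e=af(\alpha_e+\gamma\theta_e)+(1-a)f(\alpha_e-\theta_e)-f(\alpha_e).
$$
The function $f''(u)=\sum_{k\ge0}(u+k)^{-2}$ is decreasing. In Taylor's formula
at $\alpha_e$ the terms of first order cancel, and we obtain
$\nu_e\le\frac12f''(c)\gamma\theta_e^2$. So the exponential in (\ref{convex}) is
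at most $C=\exp(\frac12f''(c)\gamma\|\theta\|^2)$. We conclude by summing
(\ref{convex}) over $S$, using H\"older's inequality and
$Q^{(\alpha-\theta)}(S)\le1$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\cG$ be a directed graph whose weights satisfy (H1) and (H2), and let
$t>0$. Suppose that for each edge $(x_0,y)$ there is a flow $\theta\le\alpha$
from $\{x_0,y\}$, of finite energy and of strength at least $t$. Then
$\E^{(\alpha)}(G^s)<\infty$ for all $s<t$.
\end{theorem}

\begin{proof}
Let $0<s<t$. Choose $\lambda\in(0,1)$ and $\gamma>0$ such that
$s':=\gamma\lambda t/(1+\gamma)>s$. Take an edge $(x_0,y)$ and its flow
$\theta$, and put $A=\{x_0,y\}$. By (H1), lemma \ref{holder} applies to
$\lambda\theta$. By (H2), lemma \ref{key} applies to
$\beta=\alpha+\gamma\lambda\theta$, and $\dive(\beta)(A)\ge\gamma\lambda t$.
Together they give
$$
Q^{(\alpha)}\big(\Sigma_m(\{x_0,y\},n)\big)\le C n^{-s'},
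$$
with $C$ independent of $m$ and $n$. Let $D$ be the number of edges leaving
$x_0$. We take the same $C$ for all of them.

A cycle of $\Sigma_{Dn}$ crosses some edge $(x_0,y)$ at least $n$ times, and
then it belongs to $\Sigma_{Dn}(\{x_0,y\},n)$. Moreover $(1-1/G)^{Dn}\ge1/2$ when
$G\ge2Dn$. By (\ref{returns}),
$$
\PP^{(\alpha)}(G\ge2Dn)\le2\,Q^{(\alpha)}(\Sigma_{Dn})\le2DC\,n^{-s'}
\qquad\hbox{for all }n\ge1 .
$$
Since $s'>s$, the variable $G^s$ is integrable.
\end{proof}

\section{Proof of transience and of theorem \ref{Zd}}

\subsection{Symmetric graphs}
We use T. Lyons' criterion (\cite{TLyons}). The simple random walk on a
connected, locally finite, symmetric graph is transient if and only if there is
a square summable function $j$ on $E$ such that $j(x,y)=-j(y,x)$ and
$\sum_yj(x,y)=\delta_{x_0}(x)$. The positive part $\tau$ of $j$ then satisfies
\begin{equation}\label{tau}
\tau\ge0,\qquad\dive(\tau)=\delta_{x_0},\qquad\|\tau\|<\infty .
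\end{equation}
Let $\kappa_0=\inf_e\alpha_e/\|\tau\|$. Then $\kappa_0\tau\le\alpha$, and
$\kappa_0\tau$ is a flow of strength $\kappa_0$ from each set $\{x_0,y\}$. Hence
theorem \ref{general} (i) follows from theorem \ref{criterion}.

\subsection{The lattice $\Z^d$}
Here $x_0=0$, conditions (H1) and (H2) hold, and $\tau$ exists because $d\ge3$.
The number $\kappa$ of theorem \ref{Zd} is the minimum of
$\alpha(\partial\{0,y\})$ over the neighbors $y$ of $0$.

\smallskip
{\bf Integrability for $s<\kappa$.} Fix a neighbor $y$ of $0$ and put
$A=\{0,y\}$. We saturate each edge of $\partial A$, continue in a straight line
for a number of steps uniform in $\{1,\ldots,M\}$, and then follow a translate
of $\tau$. Precisely, let $\tau^z$ be the translate of $\tau$ with source $z$,
and let $[x,x+ke_i]$ be the set of directed edges of the straight path from $x$
to $x+ke_i$. Set
\begin{equation}\label{average}
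\theta=\sum_{(x,x+e_i)\in\partial A}\frac{\alpha_i}{M}\sum_{k=1}^M
\big(\indic_{[x,x+ke_i]}+\tau^{x+ke_i}\big).
\end{equation}
The function in parentheses has divergence $\delta_x$. So $\theta$ is a flow
from $A$, of finite energy and of strength $\alpha(\partial A)\ge\kappa$.

An oriented line contains at most one edge of $\partial A$. Therefore the
straight paths contribute at most $\alpha_e$ to $\theta_e$. For a fixed edge
$e$, the numbers $\tau^{x+ke_i}_e$, $1\le k\le M$, are the values of $\tau$ on
$M$ distinct edges. Their sum is at most $\sqrt M\,\|\tau\|$ by the
Cauchy--Schwarz inequality. Thus, given $\epsilon>0$, for $M$ large enough
$$
\theta_e\le\alpha_e+\frac{\alpha(\partial A)\|\tau\|}{\sqrt M}
\le(1+\epsilon)\alpha_e\qquad\hbox{for all }e .
$$
Theorem \ref{criterion}, applied to the flows $\theta/(1+\epsilon)$, shows that
$G^s$ is integrable for $s<\kappa/(1+\epsilon)$, and $\epsilon$ is arbitrary.

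\smallskip
{\bf Non-integrability for $s\ge\kappa$.} This is the usual trapping on one edge
(cf \cite{Tournier} and \cite{ST2}, section 4). Let $i$ achieve the maximum in
the definition of $\kappa$. The variables $u=1-p(0,e_i)$ and $v=1-p(e_i,0)$ are
independent beta variables, and their first parameters add up to $\kappa$. The
return probability is at least $(1-u)(1-v)$, so $1/G\le u+v$. Hence there is
$c>0$ such that for all $r\ge1$
$$
\PP^{(\alpha)}(G\ge r)\ge\PP^{(\alpha)}\Big(u\le\frac1{2r}\Big)\,
\PP^{(\alpha)}\Big(v\le\frac1{2r}\Big)\ge c\,r^{-\kappa}.
$$
It follows that $\E^{(\alpha)}(G^\kappa)=\infty$. The proof of theorem \ref{Zd}
is complete.

\section{Flows of finite energy on graphs with one end}

On a general graph we cannot translate $\tau$, and we use instead the classical
Max-Flow Min-Cut theorem (\cite{Ford}) in the following form. Given capacities
$c:E\to[0,\infty)$ and a finite non-empty set $A$ of vertices of an infinite,
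connected, locally finite graph, there is a flow $\theta\le c$ from $A$ of
strength
$$
\inf\{c(\partial K):\ K\supset A\hbox{ finite}\}.
$$
(Apply the theorem for finite networks, with sources $A$ and with
$V\setminus B(r)$ as a sink, and take a pointwise limit along a subsequence of
radii. The limit has at least this strength, and at most this strength by
(\ref{cut}).)

The next statement plays the role of proposition 2 of \cite{Sabot}. The choice
of capacities is essentially the one made there. A compactness argument replaces
the analysis of the cuts in annuli.

\begin{proposition}\label{flows}
Under the assumptions of theorem \ref{general} (ii), let $A$ be a finite set
containing $x_0$ and let $s>0$. Suppose that $\alpha(\partial K)>s$ for every
finite $K\supset A$. Then there is a flow $\theta\le\alpha$ from $A$, of finite
energy and of strength strictly larger than $s$.
\end{proposition}

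\begin{proof}
Take $\tau$ as in (\ref{tau}). By (H1) there is $r_0\ge1$ such that
$A\subset B(r_0)$ and $(s+1)\tau_e\le\alpha_e$ whenever $\ue\notin B(r_0)$. For
integers $r\ge r_0$ define
$$
c^r_e=\alpha_e\ \hbox{ if }\ue\in B(r),\qquad
c^r_e=(s+1)\tau_e\ \hbox{ otherwise.}
$$
Then $c^r\le\alpha$ and $\|c^r\|<\infty$. If the proposition were false, the
Max-Flow Min-Cut theorem would give finite sets $K_r\supset A$ with
\begin{equation}\label{small}
c^r(\partial K_r)<s+1/r .
\end{equation}
From now on we restrict $r$ to a subsequence along which $\indic_{K_r}$
converges pointwise, say to $\indic_K$. Then $K\supset A$, and
$\alpha(\partial K)\le s$ by Fatou's lemma. So $K$ is infinite by assumption,
and $\partial K$ is finite by (H1). By (H3), the set $H=V\setminus K$ is finite.

Each vertex belongs to the finite set $K'_r=K_r\cup H$ for $r$ large. We can
therefore choose $r$ so that $K'_r$ contains the vertices of $B(r_0)\cup H$ and
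all their neighbors. An edge $e\in\partial K'_r$ then has its tail outside
$B(r_0)\cup H$. Hence $e\in\partial K_r$ and $c^r_e\ge(s+1)\tau_e$. By
(\ref{cut}),
$$
c^r(\partial K_r)\ge(s+1)\,\tau(\partial K'_r)\ge s+1,
$$
which contradicts (\ref{small}).
\end{proof}

\section{The critical exponent: proof of theorem \ref{general} (ii)}

Define $\kappa$ for the moment as an infimum. It is positive by (H1).

\smallskip
{\bf Integrability for $s<\kappa$.} Let $s>0$ be such that
$\alpha(\partial K)>s$ for every trap $K$. If $(x_0,y)$ is an edge and
$K\supset\{x_0,y\}$ is finite, then the connected component of $x_0$ in $K$ is a
trap whose boundary is contained in $\partial K$. So proposition \ref{flows}
applies to each of the finitely many sets $\{x_0,y\}$. It gives flows whose
smallest strength $t$ is larger than $s$, and $G^s$ is integrable by theorem
\ref{criterion}. This covers every $s\in(0,\kappa)$.

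By (\ref{cut}), the same flows show that $\kappa\ge t>s$. So the assumption on
$s$ fails for $s=\kappa$, which means that some trap $K$ satisfies
$\alpha(\partial K)=\kappa$.

\smallskip
{\bf Non-integrability for $s\ge\kappa$.} This is the easy half of Tournier's
criterion (\cite{Tournier}), and we include a proof. Take a trap $K$ with
$\alpha(\partial K)=\kappa$. Let $\ell=|K|$, and let $D$ be the largest number
of edges leaving a vertex of $K$. From each vertex of $K$, including $x_0$, a
path in $K$ of length between $1$ and $\ell$ leads to $x_0$.

For $\epsilon\in(0,1]$, consider the event that $w_e\le\epsilon$ for all
$e\in\partial K$ and $1\le w_e\le2$ for all the edges $e$ with both ends in $K$.
Its probability is at least $c\,\epsilon^\kappa$, with $c>0$ independent of
$\epsilon$. On this event $1\le w_x\le2D$ for $x\in K$. Hence $p_e\le\epsilon$
on $\partial K$, and $p_e\ge1/(2D)$ inside $K$.

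Let $h(x)$ be the probability, in such an environment, that the walk started at
$x$ avoids $x_0$ at all positive times, and let $h^*=\max_Kh$. During its first
$\ell$ steps, a walk started in $K$ leaves $K$ with probability at most
$\ell D\epsilon$. It visits $x_0$ at one of the times $1,\ldots,\ell$ with
probability at least $(2D)^{-\ell}$. The Markov property at time $\ell$ gives
$$
h^*\le\ell D\epsilon+\big(1-(2D)^{-\ell}\big)h^* .
$$
Thus $1/G=h(x_0)\le\ell D(2D)^\ell\epsilon$ with probability at least
$c\,\epsilon^\kappa$. As this holds for all $\epsilon\in(0,1]$, we get
$\E^{(\alpha)}(G^\kappa)=\infty$, and theorem \ref{general} is proved.

\end{document}
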